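\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Conservative finite difference schemes for compressible flow\\ cannot preserve vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that momentum conservation and vorticity preservation are incompatible for local discretizations of the barotropic Euler equations, including the shallow water equations. In two or three dimensions, consider a smooth, consistent scheme on a periodic mesh which conserves mass and momentum and has no stationary computational mode. We show that it preserves no discrete vorticity, and that it conserves no discrete potential enstrophy, no higher moment of the potential vorticity and no discrete helicity. The stencil, the order of accuracy and the amount of dissipation are arbitrary, and the scheme may be explicit, implicit or semi-discrete. We also show that a planar scheme with a discrete Kelvin theorem, such as that of Arakawa and Lamb, cannot conserve mass and energy together with even one component of momentum.
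\end{abstract}

\section{Introduction}

Schemes for compressible flow are usually built around one of two structures. A scheme in flux form conserves mass and momentum cell by cell, and it can be made to conserve energy as well \cite{Tad}. A scheme in vector-invariant form has a discrete Kelvin theorem, so it creates no vorticity. The model for the second kind is the shallow water scheme of Arakawa and Lamb \cite{AL}, which conserves mass, energy and potential enstrophy. It has been generalized in many directions \cite{Sal,RTKS,MC,ER}, always at the expense of momentum. Which properties to keep is a standard question in the design of atmospheric models \cite{Thu}.

For linear acoustics no choice is needed. Morton and Roe \cite{MR} constructed conservative schemes which preserve a discrete vorticity exactly, and Barsukow \cite{Bar} characterized such schemes. For the nonlinear equations, the existing extensions either use a weaker notion of preservation \cite{LFS} or correct the momentum by a global elliptic solve \cite{FM}.

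More generally, one may ask how many conservation laws a scheme can have. The multiplier method of Wan, Bihlo and Nave \cite{WBN} preserves as many laws as there are equations, and their last example conserves mass and momentum for shallow water. They leave open the case of more laws than equations. Schemes with additional laws have since been found for particular equations by symbolic computation \cite{FH}. The published negative results that we know concern one-dimensional wave equations, with nearest-neighbour stencils \cite{DKY} or polynomial schemes and prescribed multipliers \cite{Kap}.

Here we show that the choice between momentum and vorticity is forced. Theorem \ref{main} states that a regular scheme which conserves mass and momentum preserves neither vorticity, nor potential enstrophy, nor helicity, whatever local approximations of them are used. In particular, the problem left open in \cite{WBN} has a negative answer for the shallow water equations within this class of schemes. Theorem \ref{kelvin} treats vector-invariant schemes and excludes even the combination of energy with one component of momentum.

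The proof follows plane sound waves through the modified equation \cite{WH}. Each of the vorticity properties implies that such waves remain irrotational to all orders in the mesh size. Genuine nonlinearity then forces their mean flux of transverse momentum to vanish exactly. This flux is a quadratic form in the wave vector $k$ whose coefficients are algebraic functions of the shift symbols $e^{\gamma\cdot k}$, so it cannot vanish in every direction. Damped waves need a separate argument. Two of the ideas have precedents. Conserved densities of a formal perturbation are determined by their leading terms, as in the scalar theory of Liu and Zhang \cite{LZ}. The conflict between $k$ and a periodic symbol also underlies the failure of the Leibniz rule on a lattice \cite{KSS}.

Section \ref{sec:def} defines the schemes and their conservation laws. Section \ref{sec:main} proves the result for schemes in flux form, and Section \ref{sec:kelvin} the result for schemes with a Kelvin theorem. Section \ref{sec:ex} gives examples. Two lemmas are proved in the appendix.

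\section{Schemes, modified equations and conservation laws}\label{sec:def}

Let $d=2$ or $3$. We consider the equations
\begin{equation}\label{euler}
\rho_t+\dv(\rho u)=0,\qquad (\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)=0
\end{equation}
near a constant state $(\bar\rho,\bar u)$ with $\bar\rho>0$, at which $p$ is smooth and
\begin{equation}\label{gnl}
c^2:=p'(\bar\rho)>0,\qquad \bar\rho\,p''(\bar\rho)+2p'(\bar\rho)\ne0 .
\end{equation}
The second condition is genuine nonlinearity. It holds for $p=\rho^\alpha$ with $\alpha>0$, and so for shallow water. Put $m=\rho(u-\bar u)$, $w=(\rho,m)$ and $\bar w=(\bar\rho,0)$. Then \eqref{euler} becomes
\[
w_t+\bar u\cdot\nabla w+\dv f(w)=0,\qquad f(w)=\bigl(m,\ m\otimes m/\rho+pI\bigr).
\]
The matrix $A(k)=k\cdot f'(\bar w)$ maps $(\rho',m')$ to $(k\cdot m',c^2\rho'k)$.

\medskip
\noindent\textbf{Notation.} The mesh is periodic with respect to a lattice with basis $\gamma_1,\dots,\gamma_d$, and the unknowns in one period cell form a vector $W\in\R^M$. We write $\delta_j$ for the forward difference along $\gamma_j$. For a time step $\tau>0$ we put $\delta_tW=(W(t+\tau)-W(t))/\tau$, and for $\tau=0$ we put $\delta_t=\partial_t$. The symbol of $\delta_t$ on $e^{\omega t}$ is denoted by $\theta(\omega)$. Since \eqref{euler} is scale invariant, refining the mesh at a fixed Courant number amounts to applying one fixed scheme to more slowly varying data. We therefore take the mesh size to be one.

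A \emph{local expression} is a smooth function of finitely many lattice shifts of $W,\delta_tW,\delta_t^2W,\dots$, defined near a constant grid function $\bar W$. A \emph{scheme} is a system of $M$ equations
\[
G[\delta_tW,W]=0,
\]
where $G$ is a local expression involving only $W$ and $\delta_tW$. Multistep methods are included by enlarging $W$. On $e^{k\cdot x}$, the linearization of the scheme at $\bar W$ has the form $G_a(k)\delta_tW+G_b(k)W=0$.

\begin{defn}\label{regular}
A scheme is regular if the following hold.
\begin{enumerate}
\item[(R1)] It has a smooth family of constant steady solutions $W=\Psi_0(w)$, for $w$ near $\bar w$, with $\Psi_0(\bar w)=\bar W$ and $\Psi_0'(\bar w)$ injective.
\item[(R2)] $G_a(0)$ is invertible, and $K(k):=-G_a(k)^{-1}G_b(k)$ has the eigenvalue $0$ with algebraic multiplicity $d+1$ at $k=0$.
\end{enumerate}
\end{defn}

Condition (R2) says that there is no stationary computational mode at $k=0$. When $M=d+1$, the condition on the multiplicity follows from (R1). In general the kernel of $K(0)$ is the range of $\Psi_0'(\bar w)$. Hence there is a linear map $\pi:\R^M\to\R^{d+1}$ with $\pi\Psi_0'(\bar w)=I$ and $\pi K(0)=0$.

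By a \emph{series} we mean a formal sum $Q_0+Q_1+\cdots$. Here $Q_j$ is a polynomial in the space derivatives of $w$ which contains $j$ differentiations in every monomial, and whose coefficients are germs of smooth functions of $w$ at $\bar w$. We call $j$ the \emph{degree}. It is the power of the mesh size in a truncation error expansion. Total derivatives are denoted by $D$.

\begin{lem}\label{modified}
For a regular scheme there are unique series $\Psi=\Psi_0+\Psi_1+\cdots$ and $X=X_1+X_2+\cdots$, with $\pi\Psi_j=0$ for $j\geq1$, such that $G[\delta_t\Psi,\Psi]=0$. Here $D_tw=X$, $\delta_t=\theta(D_t)$, and the shift by $\gamma$ acts as $\exp(\gamma\cdot D_x)$.
\end{lem}

We call $w_t=X[w]$ the \emph{modified equation}. The scheme is \emph{consistent} if $X_1=-\bar u\cdot\nabla w-\dv f(w)$. We identify a local expression with the series obtained by substituting $W=\Psi$. Its \emph{leading term} is its nonzero term of lowest degree.

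A local expression \emph{vanishes on solutions} if it is a finite combination, with local coefficients, of shifts and time differences of the components of $G$. Its series is then zero.

\begin{defn}
A conservation law with density $\psi$ and fluxes $\phi^j$ consists of local expressions such that $\delta_t\psi+\sum_j\delta_j\phi^j$ vanishes on solutions. A scheme is conservative if it has conservation laws whose densities have the leading terms $\rho$ and $\rho u_i$, $i=1,\dots,d$.
\end{defn}

This includes the discrete multiplier identities of \cite{WBN}. For an explicit scheme and a density depending on one time level, it is equivalent to conservation of the sum of $\psi$ over the grid \cite{HM}.

Let $E_j=(e^{\gamma_j\cdot D_x}-1)/(\gamma_j\cdot D_x)$ and $\Phi=\sum_j\gamma_jE_j\phi^j-\bar u\psi$. A conservation law then reads
\begin{equation}\label{law}
(\delta_t+\bar u\cdot D_x)\psi+\dv\Phi=0 .
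\end{equation}
For a consistent conservative scheme we combine the $d+1$ laws so that $\psi$ has the degree-zero part $w$. The terms of degree one in \eqref{law} show that $\Phi$ has the degree-zero part $f(w)$, up to a constant which we discard.

\begin{defn}\label{vort}
A discrete vorticity is a local expression $\Omega$ with leading term $\curl u$. If $d=3$, we also require $\sum_i\Delta_i\Omega_i=0$ for some constant-coefficient difference operators $\Delta_i$ consistent with $\partial/\partial x_i$. The scheme preserves $\Omega$ if
\begin{equation}\label{transport}
\mathcal A\,\delta_t\Omega+\mathcal B\,\Omega
\end{equation}
vanishes on solutions, for some linear difference operators $\mathcal A,\mathcal B$ in space with local coefficients, such that the sum of the coefficients of $\mathcal A$ is invertible at $\bar W$.
\end{defn}

In other words, $\Omega$ obeys some evolution equation without a source, so that irrotational data remain irrotational. Any discrete transport equation for the vorticity or the potential vorticity qualifies, even one with numerical diffusion.

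\section{Conservative schemes generate vorticity}\label{sec:main}

\begin{thm}\label{main}
Assume \eqref{gnl}. A regular, consistent, conservative scheme for \eqref{euler} has none of the following properties.
\begin{enumerate}
\item[(a)] It preserves a discrete vorticity.
\item[(b)] $d=2$, and it has a conservation law whose density has the leading term $\rho\,(\curl u/\rho)^\mu$ for some integer $\mu\geq2$.
\item[(c)] $d=3$, and it has a conservation law whose density has the leading term $u\cdot\curl u$.
\end{enumerate}
\end{thm}

The case $\mu=2$ of (b) is potential enstrophy, and (c) is helicity. The theorem is an immediate consequence of Theorems \ref{graph} and \ref{finite} below.

\subsection{Plane flows}

Fix a unit vector $n$, and restrict all series to functions of $t$ and $\xi=n\cdot x$. Write $D=D_\xi$, $v=n\cdot u$ and $y=(\rho,v)$. Let $V$ be the component of $u-\bar u$ orthogonal to $n$. The part of degree one of the modified equation is
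\begin{equation}\label{gas}
\rho_t+(\rho v)_\xi=0,\qquad v_t+vv_\xi+p'(\rho)\rho_\xi/\rho=0,\qquad V_t+vV_\xi=0 .
\end{equation}
For \eqref{gas}, the irrotational flows $V=0$ form an invariant set.

\begin{defn}
The direction $n$ is admissible if there is a series $g[y]$ with no term of degree zero such that $D_t(V-g)$ vanishes when $V=g$ is substituted.
\end{defn}

On the graph $V=g[y]$, the modified equation reduces to an equation $y_t=Y[y]$ which perturbs one-dimensional gas dynamics. By \eqref{gnl}, the next lemma applies to the unperturbed system.

\begin{lem}\label{rigid}
Let $y_t+A_0(y)y_\xi=0$ be a $2\times2$ system with distinct real speeds $\lambda_1,\lambda_2$, both genuinely nonlinear. Let $g[y]$ be a differential polynomial.
\begin{enumerate}
\item[(i)] If $g$ is homogeneous of positive degree and $D_tg$ is a total $\xi$-derivative, then so is $g$.
\item[(ii)] If $(D_t+v(y)D)g=0$, where $v\neq\lambda_1,\lambda_2$, then $g$ is constant.
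\end{enumerate}
\end{lem}

Polynomiality matters here, since gas dynamics does have conserved densities which are rational in the derivatives \cite{Ver}.

\begin{cor}\label{trivial}
Suppose that the part of degree one of $y_t=Y[y]$ is as in Lemma \ref{rigid}. If $\delta_t\psi+D\phi=0$ and $\psi$ has no term of degree zero, then $\psi=D\beta$ and $\phi=-\delta_t\beta+\mathrm{const}$ for some series $\beta$.
\end{cor}
\begin{proof}
The leading term of $\psi$ is conserved by the unperturbed system, so it equals $D\beta_j$ for some $\beta_j$. Replace $(\psi,\phi)$ by $(\psi-D\beta_j,\phi+\delta_t\beta_j)$ and repeat. In the limit we obtain $\psi=D\beta$ and $D(\phi+\delta_t\beta)=0$.
\end{proof}

\begin{thm}\label{graph}
If a regular, consistent scheme has one of the properties (a), (b), (c), then every direction is admissible.
\end{thm}
\begin{proof}
In case (a) we first reduce \eqref{transport} to the form
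\begin{equation}\label{Omega}
\delta_t\Omega'=\mathcal M\Omega',\qquad \Omega'=V_\xi+\text{terms of degree at least }2,
\end{equation}
where $\mathcal M$ is a formal differential operator. The operator $\mathcal A$ is formally invertible, so for $d=2$ we take $\Omega'=\Omega$. For $d=3$ write $\Omega=n\times\Omega'+n\Omega''$ with $\Omega'\perp n$. On plane flows $\Delta_i=D\circ(n_i+O(D))$, and $D$ is injective on series of positive degree. Hence the identity $\sum_i\Delta_i\Omega_i=0$ expresses $\Omega''$ as a formal operator applied to $\Omega'$, which gives \eqref{Omega}. The terms of degree one in \eqref{Omega} show that $\mathcal M$ has no part of degree zero.

We construct the graph degree by degree. Let $j\geq1$. Suppose that, after $V$ is replaced by $V+g_1[y]+\dots+g_{j-1}[y]$ with $g_i$ of degree $i$, the series $D_tV$ has no terms of degree at most $j$ at $V=0$. In case (a), suppose the same of $\Omega'$. For $j=1$ this holds. Such a replacement changes neither \eqref{gas} nor any leading term. Let $S[y]$ be the part of degree $j+1$ of $D_tV$ at $V=0$.

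Expand all series in powers of $V$ and its derivatives. Define the \emph{weight} of a monomial to be its degree plus $j$ times its number of such factors. Then $\delta_t$ raises the weight by at least one. The part which raises it by exactly one is the derivation $D_t^*$ under which $y$ obeys the first two equations of \eqref{gas} and
\[
\cD V=S,\qquad \cD:=D_t^*+vD .
\]
It suffices to find $g_j[y]$ of degree $j$ with
\begin{equation}\label{goal}
\cD g_j=-S,
\end{equation}
and, in case (a), with $Dg_j$ equal to the part $R$ of degree $j+1$ of $\Omega'$ at $V=0$. Indeed, $V+g_j$ then satisfies the hypothesis for $j+1$, and the graph $V=-g_1-g_2-\cdots$ is invariant.

\emph{Case (a).} The terms of weight $j+2$ in \eqref{Omega} give
\[
D(-vV_\xi+S)+D_t^*R=\mathcal M^*(V_\xi+R),
\]
where $\mathcal M^*$ has coefficients independent of $V$. The terms containing $V$ show that $\mathcal M^*=-D\circ v$. The others give $D_t^*R+D(vR)=-DS$. By Lemma \ref{rigid}(i), $R=Dg_j$. Then $D(\cD g_j+S)=0$, which proves \eqref{goal}.

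\emph{Cases (b) and (c).} The conserved density $Z$ has no term of degree zero. Its leading term is $\rho^{1-\mu}V_\xi^\mu$ in case (b), and $V\cdot(n\times V_\xi)$ plus a total derivative in case (c). Neither is a total derivative. Let $\rho z$ be the component of $Z$ of lowest weight which is not a total derivative. Then $D_t^*(\rho z)$ is a total derivative.

The operator $L=\rho^{-1}D$ commutes with $\cD$, and
\begin{equation}\label{material}
\rho\,\cD z=D_t^*(\rho z)+D(\rho vz).
\end{equation}
Thus $\cD z$ lies in the range of $L$. Use the coordinates $V_i=L^iV$. Since $\cD V_i=L^iS$ does not depend on $V$, each $\partial/\partial V_i$ commutes with $\cD$. The Euler operator annihilates the range of $L$, so
\[
\Lambda:=\sum_i(-L)^i\frac{\partial z}{\partial V_i}\qquad\text{satisfies}\qquad \cD\Lambda=0 .
\]

Suppose that $\Lambda$ does not depend on $V$. Then it is constant by Lemma \ref{rigid}(ii), and hence zero, because it has no term of degree zero. Since $\sum_iV_i\cdot\partial z/\partial V_i\equiv V\cdot\Lambda$ modulo the range of $L$, it follows that $\rho z$ differs from $\rho z|_{V=0}$ by a total derivative. The latter is then a conserved density of positive degree for gas dynamics. By Lemma \ref{rigid}(i), $\rho z$ is a total derivative, which is a contradiction. So $\Lambda$ depends on $V$.

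We claim that, for some $i\geq 0$ and some $g[y]$ of degree $j+i$,
\begin{equation}\label{descent}
L^iS=-\cD g .
\end{equation}
In case (b), differentiate $\Lambda$ with respect to the $V_i$ until it has the form $\sum_ic_i[y]V_i+g[y]$, with not all $c_i$ zero. This expression and each $c_i$ are annihilated by $\cD$, so the $c_i$ are constants. The expression is homogeneous in weight, so only one of them is nonzero. This gives \eqref{descent}.

In case (c), $z$ contains a term at least quadratic in $V$. All such terms of $Z$ have weight greater than $2j+1$, except for $V\cdot(n\times V_\xi)$. Therefore $z$ has weight $2j+1$, and $\Lambda=2n\times V_1+g[y]$. This gives \eqref{descent} with $i=1$, after rotating and rescaling $g$.

If $i\geq1$ in \eqref{descent}, then $\rho g$ is conserved by \eqref{material}. So $g=L\tilde g$ by Lemma \ref{rigid}(i), and $L^{i-1}S=-\cD\tilde g$. After $i$ steps we reach \eqref{goal}.
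\end{proof}

\subsection{Pairs of sound waves}\label{sec:waves}

Let $P=\R^2$ if $d=2$, and let $P=\gamma_3^\perp$ if $d=3$. From now on, wave vectors lie in the complexification of $P$. We use orthonormal coordinates $k=(k_1,k_2)$ in $P$, and write $k^\perp=(-k_2,k_1)$ and $z_j=e^{\gamma_j\cdot k}$ for $j=1,2$.

We call a meromorphic function of $k$ \emph{algebraic} if it is algebraic over $\C(z_1,z_2)$, and similarly for functions of a pair $(k,k')$. On a connected open set, the algebraic functions form a field which is closed under differentiation. The functions $k_1,k_2,z_1,z_2$ are algebraically independent over $\C$. Hence
\begin{equation}\label{transc}
k_1\text{ and }k_2\text{ are algebraically independent over the field of algebraic functions.}
\end{equation}

Linearizing Lemma \ref{modified} shows that $K(k)$ acts on the spectral subspace of its $d+1$ small eigenvalues as $-\bar u\cdot k-A(k)+O(|k|^2)$. Put $k=sn$, where $s\in\C$ is small and $n$ is near the real unit circle, with $n\cdot n=1$. The eigenvalues $\pm c$ of $A(n)$ are simple. So $K(sn)$ has the eigenvalues $\theta(\omega_\pm)$, where
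\[
\omega_\pm(s,n)=-s(\bar u\cdot n\pm c)+O(s^2)
\]
are holomorphic. Its other $d-1$ small eigenvalues are $-s\bar u\cdot n+O(s^2)$.

Write $\omega=\omega_+$. Let $r(s,n)$ be the corresponding eigenvector, normalized so that the first component of $\pi r$ is one. Then $r(0,n)=\Psi_0'(\bar w)r_0$, where $r_0=(1,cn)$. For $s\ne0$ we also regard these as functions of $k$. The functions $\theta(\omega)$ and $r$ are algebraic, and so is $\nabla\omega=\nabla\theta(\omega)/(1+\tau\theta(\omega))$.

Take a second wave $(k',\omega',r')$ on this branch, and put $q=k+k'$ and $\varpi=\omega+\omega'$. Let $\eta,\eta'$ be commuting symbols with $\eta^2=\eta'^2=0$. The function
\begin{equation}\label{two}
W=\bar W+\eta\,re^{k\cdot x+\omega t}+\eta'r'e^{k'\cdot x+\omega't}+\eta\eta'\,W_2\,e^{q\cdot x+\varpi t}
\end{equation}
solves the scheme exactly when
\begin{equation}\label{forced}
\bigl(\theta(\varpi)-K(q)\bigr)W_2=N .
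\end{equation}
Here $N$ comes from the second derivative of $G$. It is algebraic in $(k,k')$ and holomorphic in $(s,n,s',n')$. Differentiating $G[0,\Psi_0(w)]=0$ twice gives
\begin{equation}\label{N0}
N=-K(0)\Psi_0''(\bar w)(r_0,r_0)\qquad\text{at }s=s'=0,\ n'=n .
\end{equation}
We write $\av Q$ for the coefficient of $\eta\eta'e^{q\cdot x+\varpi t}$ in an expression $Q$ evaluated on \eqref{two}. We shall also need the momentum rows of $f''$:
\begin{equation}\label{f2}
f''(\bar w)(r_0,r_0)=\frac{2c^2}{\bar\rho}\,n\otimes n+p''(\bar\rho)I .
\end{equation}

If $n$ is admissible, we can build solutions of $y_t=Y[y]$ of the same form from two waves with wave numbers $s$ and $s'$. Their coefficients are formal series in $s$ and $s'$. Substituting such a solution into $\Psi$ gives a solution \eqref{two} with $k=sn$ and $k'=s'n$. Indeed, its first-order terms are formal eigenvectors of $K$, so after scaling they are the Taylor series of $r$ and $r'$. For the same reason, the linearization of $Y$ has the eigenvalues $\omega_\pm$.

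\begin{thm}\label{finite}
A regular, consistent, conservative scheme has only finitely many admissible directions in $P$.
\end{thm}

Suppose that there are infinitely many. We derive a contradiction in each of the next two subsections, according to whether the damping
\[
\nu(s,n)=\omega(s,n)+\omega(-s,n)
\]
vanishes identically.

\subsection{Undamped waves}\label{sec:undamped}

\begin{proof}[Proof of Theorem \ref{finite} when $\nu\equiv0$]
Take $k'=-k$, so that $q=0$ and $\varpi=0$. Define $W_2^0$ by
\[
\pi W_2^0=0,\qquad -K(0)W_2^0=N-\Psi_0'(\bar w)\pi N .
\]
Let $\sigma(k)$ be the matrix formed by the momentum rows of $\av\Phi$, computed with $W_2=W_2^0$. This is the radiation stress of the numerical wave. Since each $E_j$ acts as the identity when $q=0$, the matrix $\sigma$ is algebraic. It is also holomorphic in $(s,n)$.

Adding $\Psi_0'(\bar w)(\rho_2,m_2)$ to $W_2$ changes $\sigma$ by $c^2\rho_2I$. So \eqref{N0} and \eqref{f2} give
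\begin{equation}\label{sigma0}
\sigma_{12}=2c^2n_1n_2/\bar\rho\qquad\text{at }s=0 .
\end{equation}

Let $n$ be admissible, and solve $y_t=Y[y]$ with the two waves $s$ and $-s$. The coefficient of $\eta\eta'$ does not depend on $\xi$, but it could grow linearly in $t$. The conservation laws for $\rho$ and $n\cdot m$ exclude this, because the degree-zero parts of their densities have independent gradients with respect to $y$. We thus obtain a solution of \eqref{forced}. It differs from $W_2^0$ by an element of $\ker K(0)$.

On the graph $V=g[y]$, the density $\psi_\perp$ of the momentum along $n^\perp$ has no term of degree zero. Its flux in the direction $n$ is $(\bar u\cdot n)\psi_\perp+n^\perp\cdot\Phi n$. By Corollary \ref{trivial},
\[
n^\perp\cdot\Phi n=-\delta_t\beta-(\bar u\cdot n)D\beta+\mathrm{const}.
\]
Since $q=0$ and $\varpi=0$, this gives $n^\perp\cdot\sigma n=0$.

The last identity holds for infinitely many $n$, and hence for all $(s,n)$ by analyticity. That is,
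\[
\sigma_{21}k_1^2+(\sigma_{22}-\sigma_{11})k_1k_2-\sigma_{12}k_2^2=0 .
\]
By \eqref{transc}, $\sigma_{12}\equiv0$. This contradicts \eqref{sigma0}.
\end{proof}

\subsection{Damped waves}

A damped pair of waves resonates with the vortical modes when $q$ is of the size of $\nu$. We show that the resulting pole of $W_2$ would have to be absent, and we compute that it is present.

\begin{proof}[Proof of Theorem \ref{finite} when $\nu\not\equiv0$]
Write $\nu=s^l\nu_l(n)+O(s^{l+1})$ with $\nu_l\not\equiv0$. Note that $l\geq2$. Let $\Delta=\det(\theta(\varpi)-K(q))$.

\emph{Step 1: collinear waves.} Let $k=sn$ and $q=\chi n$. Then $\Delta$ is a unit times $\Delta_a\Delta_v$, where
\begin{equation}\label{factors}
\Delta_a=\bigl(\varpi-\omega_+(\chi,n)\bigr)\bigl(\varpi-\omega_-(\chi,n)\bigr),\qquad
\Delta_v=(-c\chi)^{d-1}+O\bigl(|(s,\chi)|^d\bigr).
\end{equation}
The factor $\Delta_v$ comes from the other $d-1$ small eigenvalues. Both factors are holomorphic in $(s,\chi,n)$. At $\chi=0$, both factors of $\Delta_a$ equal $\nu$, so $\Delta_a$ is a nonzero series in $(s,\chi)$ whenever $\nu_l(n)\neq0$.

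Let $n$ be admissible, with $\nu_l(n)\ne0$. The equation for the coefficient of $\eta\eta'$ in $y_t=Y[y]$ has the determinant $\Delta_a$. Hence the unique solution $W_2$ of \eqref{forced} is such that $\Delta_aW_2$ is a formal power series in $(s,\chi)$. In other words, $\Delta_v$ formally divides $\adj(\theta(\varpi)-K(q))N$.

Near an accumulation point of such directions, carry out Weierstrass division by $\Delta_v$ in the variable $\chi$. By uniqueness of formal division, the remainder vanishes for each of these directions. So it vanishes identically. We can therefore choose $n_0$ with $\nu_l(n_0)\neq0$ such that, for collinear waves,
\begin{equation}\label{holo}
\Delta_aW_2\ \text{ is holomorphic in }(s,\chi,n)\text{ near }(0,0,n_0).
\end{equation}

\emph{Step 2: the residue.} Now let $s\neq0$ be small, let $n$ be near $n_0$, and put
\[
q=\frac{\nu}{c}\,\kappa,\qquad \kappa=an+bn^\perp,\qquad |a-1|<\tfrac13,\quad |b|<\tfrac13 .
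\]
The waves are collinear when $b=0$. Since $q=O(s^2)$, Taylor expansion of $\omega'$ about $k'=-k$ gives
\[
\varpi=\nu-(\bar u+cn)\cdot q+O(s\nu),\qquad \theta(\varpi)+\bar u\cdot q=\nu\bigl(1-a+O(s)\bigr).
\]
Thus, up to a unit,
\[
\Delta=\nu^{d+1}\bigl((1-a)^{d-1}(1-2a-b^2)+O(s)\bigr).
\]
The factor $1-2a-b^2$ is bounded away from zero. For small $s$, the zeros of $\Delta$ in $a$ therefore lie inside the circle $|a-1|=\frac14$. At $b=0$ we also have $\Delta_a=\nu^2(1-2a+O(s))\neq0$. By \eqref{holo}, the restriction of $W_2$ to $b=0$ is holomorphic.

Let $a$ lie on this circle, and put $w_2=(\rho_2,m_2)=\pi\bigl(W_2-\Psi_0''(\bar w)(r_0,r_0)\bigr)$. By \eqref{forced} and \eqref{N0}, up to errors $O(s)(1+|w_2|)$ we have
\[
W_2=\Psi_0'(\bar w)w_2+\Psi_0''(\bar w)(r_0,r_0),\qquad \av\psi=w_2,\qquad \av\Phi=f'(\bar w)w_2+f''(\bar w)(r_0,r_0).
\]
Insert these into the conservation laws $(\theta(\varpi)+\bar u\cdot q)\av\psi+q\cdot\av\Phi=0$ and divide by $\nu$. With the same error,
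\[
\bigl(1-a+A(\kappa)/c\bigr)w_2=-\kappa\cdot f''(\bar w)(r_0,r_0)/c .
\]
The matrix on the left is uniformly invertible on the circle, so the error is $O(s)$. Take the product of the momentum rows with $\kappa^\perp=an^\perp-bn$. The pressure terms drop out, and \eqref{f2} gives $(1-a)\,\kappa^\perp\cdot m_2=2cab/\bar\rho+O(s)$. Hence
\begin{equation}\label{residue}
J(b):=\frac1{2\pi i}\oint_{|a-1|=1/4}\kappa^\perp\cdot m_2\,da=-\frac{2cb}{\bar\rho}+O(s).
\end{equation}

\emph{Step 3: removal of the pole.} Let $k$ range over a small ball $\mathcal U$ in the region of Step 2. We claim that, for some $k\in\mathcal U$, the function $W_2$ is holomorphic near the disc $\{|a-1|\leq\frac14,\ b=0\}$. For this $k$, the holomorphic function $J$ vanishes for small $b$, and hence identically. As $s$ can be arbitrarily small, this contradicts \eqref{residue}. It remains to prove the claim.

Each component $\Gamma$ of $W_2$ is meromorphic and algebraic. So it satisfies an equation $\sum_iP_i(z,z')\Gamma^i=0$, where the polynomials $P_i$ have no common factor. Their common zero set $\mathcal Z\subset\C^4$ has dimension at most two.

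At a point outside $\mathcal Z$, choose a number $\Gamma_0$ with $\sum_iP_i\Gamma_0^i\neq0$. Then $1/(\Gamma-\Gamma_0)$ solves a polynomial equation whose leading coefficient does not vanish. It is therefore locally bounded, and hence holomorphic. So outside $\mathcal Z$ the function $\Gamma$ is a holomorphic map into the Riemann sphere. Its restriction to $b=0$ is finite. Consequently $\Gamma$ is holomorphic at every point of $b=0$ outside the analytic set
\[
\mathcal S=\{b=0,\ \Delta=0,\ (z,z')\in\mathcal Z\}.
\]

The projection $\mathcal S\to\mathcal U$ is finite and proper, so its image is an analytic set \cite{GR}. There are finitely many components $\Gamma$, so it suffices to show that this image is not all of $\mathcal U$. If it were, the projection would have a holomorphic section over some open set. This section has the form $q=\lambda(k)k$, where $\lambda$ is small and nonzero.

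Along the section, $(z,z')$ lies in $\mathcal Z$ while $z_1,z_2$ are independent. Since $\dim\mathcal Z\leq2$, the functions $z_1',z_2'$ are algebraic in $k$. Their logarithmic derivatives are then algebraic, and hence so are all first derivatives of $q$. In particular,
\[
f_1=k_2\,\partial_1\lambda,\qquad f_2=k_1\,\partial_2\lambda,\qquad
\frac{k_1}{k_2}f_1-\frac{k_2}{k_1}f_2=\partial_1q_1-\partial_2q_2
\]
are algebraic. By \eqref{transc}, $f_1=f_2=0$, so $\lambda$ is constant.

Then $\Delta_v(s,\lambda s,n)$ vanishes on an open set, and by continuation it vanishes for all small $s$. But by \eqref{factors} it equals $(-c\lambda s)^{d-1}+O(s^d)$, with $\lambda\neq0$. This contradiction proves the claim.
\end{proof}

Theorem \ref{finite} makes no reference to a discrete vorticity. Outside finitely many directions, no redefinition of the transverse velocity, even by an infinite series, keeps numerical plane waves irrotational.

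\section{Schemes with a discrete Kelvin theorem}\label{sec:kelvin}

Let $d=2$ and $\bar u=0$. Define $H$ by $H'=p'/\rho$ and $H(\bar\rho)=0$, and put $B_0=|u|^2/2+H(\rho)$. After subtracting a constant and a multiple of the mass, the energy density is $\mathcal E=\rho B_0-p+p(\bar\rho)$. Its flux is $\rho uB_0$.

On irrotational data, a vector-invariant scheme updates the circulations along the edges by a discrete gradient. We need the scheme only on such data.

\begin{defn}
A potential scheme is a regular scheme with two unknowns $U_1,U_2$, having the leading terms $\gamma_j\cdot u$, whose equations are
\[
\delta_tU_j+\delta_jB=0,\qquad j=1,2,
\]
for a local expression $B$. Consistency is required only when $\curl u=0$. Conservation laws are required only modulo shifts and time differences of $\delta_1U_2-\delta_2U_1$. For mass, momentum and energy, the degree-zero parts of both the densities and the fluxes are required to be the physical ones.
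\end{defn}

Thus (R2) is imposed only after the rotational terms have been dropped. Stationary vortical modes of the full scheme are allowed.

\begin{thm}\label{kelvin}
Assume \eqref{gnl}. A consistent potential scheme which conserves mass does not conserve both components of momentum. Nor does it conserve energy together with the momentum in any one direction.
\end{thm}
\begin{proof}
Change the variable $u$ by terms of positive degree so that $U_j=E_j(\gamma_j\cdot u)$ exactly. Then $\delta_1U_2-\delta_2U_1$ is a nonzero constant times $E_1E_2\curl u$, and
\[
D_tu=-\nabla\tilde B,\qquad \tilde B=(D_t/\delta_t)B .
\]
By consistency we may take the degree-zero part of $\tilde B$ to be $B_0$. In every direction the plane flows with $V=0$ are invariant, and the conservation laws hold on them. The acoustic eigenvalues and eigenvectors have the properties listed in Section \ref{sec:waves}.

In both cases of the theorem there is a conserved density whose degree-zero part has zero gradient at $\bar w$. We take $\mathcal E$ if energy is conserved, and $(\rho-\bar\rho)u_1$ otherwise. Its Hessian $\mathcal H$ on $(r_0,r_0)$ is nonzero when $n_1\neq0$. On a plane flow with the two waves $s$ and $-s$, the coefficient of $\eta\eta'$ in this density is $e^{\nu t}(\mathcal H+O(s))$. Conservation therefore gives $\nu\equiv0$. If both components of momentum are conserved, Section \ref{sec:undamped} now gives a contradiction.

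Suppose next that energy and one component of momentum are conserved. Choose the $x_1$-axis in the direction of this component. For small real $\varepsilon$ we consider flows which depend only on $t-\varepsilon x_1$ and $\xi=x_2$, and which satisfy $u_1=\varepsilon\tilde B$.

To construct them, put $y=(\rho,u_2)$ and replace $D_{x_1}$ by $-\varepsilon D_t$. We solve $u_1=\varepsilon\tilde B$ and the modified equations for $\rho$ and $u_2$, with the series $u_1=g[y]$ and $y_t=Y[y]$ as unknowns. In degree zero we use the implicit function theorem. In each higher degree the equations are linear, with a matrix which is independent of the degree and invertible for small $\varepsilon$. The remaining conditions follow:
\[
D_tu_1=\varepsilon D_t\tilde B=-D_{x_1}\tilde B,\qquad \curl u=-\varepsilon(D_tu_2+D\tilde B)=0 .
\]
At $\varepsilon=0$ the part of degree one of $y_t=Y[y]$ is gas dynamics. So Corollary \ref{trivial} applies for small $\varepsilon$.

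On these flows, \eqref{law} becomes
\[
\delta_t\bigl(\psi-\varepsilon(D_t/\delta_t)\Phi^1\bigr)+D\Phi^2=0 .
\]
Apply this to momentum minus $\varepsilon$ times energy, with the momentum flux normalized to vanish at $\bar w$. The degree-zero part of the resulting density is
\[
\rho u_1-\varepsilon\mathcal E-\varepsilon\bigl(\rho u_1^2+p-p(\bar\rho)-\varepsilon\rho u_1B_0\bigr)=\rho(1-\varepsilon u_1)(u_1-\varepsilon B_0)=0 .
\]
By Corollary \ref{trivial}, the corresponding flux $\Phi^2$ equals $-\delta_t\beta+\mathrm{const}$.

The waves of the reduced equation on the branch $\omega$ are those with $k_1=-\varepsilon\omega(k)$. Since $\nu\equiv0$, they occur in pairs $k,-k$. As in Section \ref{sec:undamped}, the second-order term of such a pair is steady, because the reduced mass density and $u_2$ are conserved.

Let $\sigma_{12}(k)$ and $\sigma_{\mathcal E}(k)$ be the values of $\av{\Phi^2}$ for momentum and for energy, computed with $W_2^0$. They are algebraic. They do not change when an element of $\ker K(0)$ is added to $W_2^0$, because $\rho u_1u_2$ and $\rho u_2B_0$ have zero gradient at $\bar w$. We conclude that
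\[
\sigma_{12}=\varepsilon\sigma_{\mathcal E}\qquad\text{whenever}\qquad \varepsilon=-k_1/\omega(k) .
\]
This holds for all small real $\varepsilon$. By analyticity it holds for all small $s$ and all $n$ near $(0,1)$.

At $s=0$ we have $\sigma_{\mathcal E}=2c^3n_2/\bar\rho\neq0$. Hence $\varepsilon(k)=-k_1/\omega(k)$ is algebraic. It tends to $n_1/c$ as $s\to0$, so $\partial_2\varepsilon\not\equiv0$. Differentiating $k_1=-\varepsilon\omega$ with respect to $k_2$ gives $\omega=-\varepsilon\,\partial_2\omega/\partial_2\varepsilon$, which is algebraic. Then $k_1=-\varepsilon\omega$ is algebraic, contrary to \eqref{transc}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The multiplier method for shallow water}

The shallow water discretization in \cite{WBN} has three unknowns per cell and three conservation laws, for mass and momentum. It is regular wherever the depth is positive. By Theorem \ref{main}, potential enstrophy cannot be added as a fourth law. This remains true for every other smooth, consistent choice of multipliers, densities and fluxes, on any stencil, which gives a regular scheme.

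\subsection{Central differences}

On $\mathbb Z^2$, with $\bar u=0$, consider $w_t+\Delta_1f^1(w)+\Delta_2f^2(w)=0$, where $\Delta_j$ is the central difference. Its linearization preserves $\Delta_1m_2-\Delta_2m_1$. With $\hat k=(\sinh k_1,\sinh k_2)$ we have $K(k)=-A(\hat k)$ and $\nu\equiv0$, and
\[
\sigma=\frac{2c^2}{\bar\rho}\,\frac{\hat k\otimes\hat k}{\hat k\cdot\hat k}+p''(\bar\rho)I .
\]
For $n=(\cos\vartheta,\sin\vartheta)$ this gives
\[
n^\perp\cdot\sigma n=-\frac{c^2}{12\bar\rho}\,s^2\sin4\vartheta+O(s^4).
\]
So no direction other than the axes and the diagonals is admissible. Higher-order differences postpone this defect to a higher power of $s$, but they cannot remove it.

\subsection{The Arakawa--Lamb scheme}

Without rotation, the potential vorticity fluxes in the scheme of \cite{AL} vanish on irrotational data. What remains is a potential scheme with $M=3$ which conserves mass and energy. By Theorem \ref{kelvin}, it conserves no discrete zonal momentum. Neither does any other potential scheme which conserves mass and energy.

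The same applies to the hexagonal C-grid versions \cite{RTKS,ER}. There, the third edge velocity in a cell is determined by the other two on irrotational data.

On the scale of the mesh, the Coriolis force and smooth topography are terms of the order of the mesh size $h$. If a scheme with such terms and its identities depend smoothly on $h$, then the theorems apply to its limit at $h=0$.

\section{Conclusion}

Regular schemes for barotropic flow cannot combine momentum conservation with vorticity preservation. Each property is attainable separately \cite{Tad,AL}, and both are attainable for linear acoustics \cite{MR}. The obstruction arises from genuine nonlinearity together with locality on a fixed mesh. It is independent of the order of accuracy, and it does not depend on any stability assumption.

Some condition like (R2) is necessary. Without it, one could run two schemes side by side and read the momentum from one and the vorticity from the other. Lagrangian methods and spectral methods lie outside our framework. So do schemes which are not smooth near any constant state, such as those with certain limiters, and it would be interesting to know whether these can avoid the obstruction. We have not treated non-barotropic flow or linearly degenerate pressure laws. The smallest rate of vorticity production attainable on a given stencil also remains to be determined.

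\begin{thebibliography}{99}\small
\bibitem{AL} A. Arakawa and V. R. Lamb, A potential enstrophy and energy conserving scheme for the shallow water equations, Mon. Weather Rev. 109 (1981), 18--36.
\bibitem{Bar} W. Barsukow, Stationarity preserving schemes for multi-dimensional linear systems, Math. Comp. 88 (2019), 1621--1645.
\bibitem{DKY} S. V. Dmitriev, P. G. Kevrekidis and N. Yoshikawa, Standard nearest neighbor discretizations of Klein--Gordon models cannot preserve both energy and linear momentum, arXiv:nlin/0506002.
\bibitem{ER} C. Eldred and D. Randall, Total energy and potential enstrophy conserving schemes for the shallow water equations using Hamiltonian methods, Part 1, arXiv:1609.03797.
\bibitem{FM} U. S. Fjordholm and S. Mishra, Vorticity preserving finite volume schemes for the shallow water equations, SIAM J. Sci. Comput. 33 (2011), 588--611.
\bibitem{FH} G. Frasca-Caccia and P. E. Hydon, Simple bespoke preservation of two conservation laws, arXiv:1805.03181.
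\bibitem{GR} R. C. Gunning and H. Rossi, Analytic Functions of Several Complex Variables, Prentice-Hall, 1965.
\bibitem{HM} P. E. Hydon and E. L. Mansfield, A variational complex for difference equations, Found. Comput. Math. 4 (2004), 187--217.
\bibitem{Kap} E. I. Kaptsov, Polynomial difference schemes with energy and momentum multipliers on orthogonal uniform meshes: stencil restrictions and Monge--Amp\`ere-type examples, arXiv:2610.08979.
\bibitem{KSS} M. Kato, M. Sakamoto and H. So, Taming the Leibniz rule on the lattice, arXiv:0803.3121.
\bibitem{LFS} A. Lerat, F. Falissard and J. Sid\`es, Vorticity-preserving schemes for the compressible Euler equations, J. Comput. Phys. 225 (2007), 635--651.
\bibitem{LZ} S.-Q. Liu and Y. Zhang, On quasi-triviality and integrability of a class of scalar evolutionary PDEs, J. Geom. Phys. 57 (2006), 101--119.
\bibitem{MC} A. T. T. McRae and C. J. Cotter, Energy- and enstrophy-conserving schemes for the shallow-water equations, based on mimetic finite elements, arXiv:1305.4477.
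\bibitem{MR} K. W. Morton and P. L. Roe, Vorticity-preserving Lax--Wendroff-type schemes for the system wave equation, SIAM J. Sci. Comput. 23 (2001), 170--192.
\bibitem{Olv} P. J. Olver, Applications of Lie Groups to Differential Equations, 2nd ed., Springer, 1993.
\bibitem{RTKS} T. D. Ringler, J. Thuburn, J. B. Klemp and W. C. Skamarock, A unified approach to energy conservation and potential vorticity dynamics for arbitrarily-structured C-grids, J. Comput. Phys. 229 (2010), 3065--3090.
\bibitem{Sal} R. Salmon, Poisson-bracket approach to the construction of energy- and potential-enstrophy-conserving algorithms for the shallow-water equations, J. Atmos. Sci. 61 (2004), 2016--2036.
\bibitem{Tad} E. Tadmor, The numerical viscosity of entropy stable schemes for systems of conservation laws I, Math. Comp. 49 (1987), 91--103.
\bibitem{Thu} J. Thuburn, Some conservation issues for the dynamical cores of NWP and climate models, J. Comput. Phys. 227 (2008), 3715--3730.
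\bibitem{Ver} J. Verosky, Higher-order symmetries of the compressible one-dimensional isentropic fluid equations, J. Math. Phys. 25 (1984), 884--888.
\bibitem{WBN} A. T. S. Wan, A. Bihlo and J.-C. Nave, The multiplier method to construct conservative finite difference schemes for ordinary and partial differential equations, SIAM J. Numer. Anal. 54 (2016), 86--119; arXiv:1411.7720.
\bibitem{WH} R. F. Warming and B. J. Hyett, The modified equation approach to the stability and accuracy analysis of finite-difference methods, J. Comput. Phys. 14 (1974), 159--179.
\end{thebibliography}

\begin{appendices}
\section{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma \ref{modified}]
In degree zero the equation holds by (R1). In degree $j\geq1$ it has the form
\[
G_a\Psi_0'(w)X_j+G_b\Psi_j=\text{terms determined by }X_i,\Psi_i\text{ with }i<j,
\]
where $G_a$ and $G_b$ are taken at $k=0$ and at the state $\Psi_0(w)$. At $w=\bar w$ the left side is $G_a(0)\bigl(\Psi_0'(\bar w)X_j-K(0)\Psi_j\bigr)$. By (R2), $\R^M$ is the direct sum of the kernel and the range of $K(0)$, and this range is $\ker\pi$. So the left side is an invertible linear function of $(X_j,\Psi_j)\in\R^{d+1}\times\ker\pi$. It remains invertible for $w$ near $\bar w$.
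\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
In Riemann invariants the system is $r^i_t=-\lambda_ir^i_\xi$ for $i=1,2$, with $\partial_i\lambda_i\neq0$. Write $r^i_k=D^kr^i$.

For (ii), suppose that $g$ is not constant, and let $k\geq0$ be the highest order on which it depends. The coefficient of $r^i_{k+1}$ in $(D_t+vD)g$ is $(v-\lambda_i)\,\partial g/\partial r^i_k$. This must vanish for both $i$, which is a contradiction.

For (i), let $\Lambda_i=\delta g/\delta r^i$ be the variational derivatives of $g$. They are homogeneous of the same positive degree as $g$. It suffices to show that they vanish \cite[Theorem 4.7]{Olv}. Since $g$ is conserved, they solve the adjoint of the linearized system. With $j$ denoting the index other than $i$, this is
\begin{equation}\label{adjoint}
(D_t+\lambda_iD)\Lambda_i=r^j_1\bigl((\partial_i\lambda_j)\Lambda_j-(\partial_j\lambda_i)\Lambda_i\bigr).
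\end{equation}

First restrict to simple waves, by setting $r^j_k=0$ for all $k\geq1$. The right side of \eqref{adjoint} then vanishes. The operator $D_t+\lambda_iD$ annihilates $r^i$ and $r^j$. For $k\geq1$ it maps $r^i_k$ to $-c_k(\partial_i\lambda_i)\,r^i_1r^i_k$ plus monomials in $r^i_1,\dots,r^i_{k-1}$, where $c_1=1$ and $c_k=k+1$ for $k\geq2$. Order the monomials lexicographically, with higher derivatives first. The largest monomial $\mathfrak m$ of $\Lambda_i$ then produces a nonzero multiple of $r^i_1\mathfrak m$, which nothing can cancel. So $\Lambda_i$ vanishes under this restriction.

Now suppose that $(\Lambda_1,\Lambda_2)\neq0$. Let $\ell$ be the least number of differentiated factors in a monomial of $\Lambda_1$ or $\Lambda_2$. Choose $i$ so that the part $\Lambda_i^{(\ell)}$ of $\Lambda_i$ with $\ell$ factors is nonzero. The terms with $\ell$ factors in \eqref{adjoint} are
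\[
(\lambda_i-\lambda_j)\sum_{k\geq1}r^j_{k+1}\,\frac{\partial\Lambda_i^{(\ell)}}{\partial r^j_k}=0 .
\]
Considering the largest $k$ which occurs, we see that $\Lambda_i^{(\ell)}$ contains no $r^j_k$ with $k\geq1$. It therefore survives the restriction to simple waves, which is a contradiction.
\end{proof}
\end{appendices}

\end{document}
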